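\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assum}{Assumption}[section]
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\bar{\kappa}}

\begin{document}

\title[The arcsine law and the curl of the 2D GFF]{The arcsine law and the weak coupling limit of a Brownian particle in the curl of the 2D GFF}
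\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of the theorem of Yang and Yang on the planar diffusion
$$dX_t^\eps=\frac{\hat\lambda}{\sqrt{\log\frac1\eps}}\,\omega^\eps(X_t^\eps)dt+\nu dB_t,\quad X_0^\eps=0,$$
where $\omega^\eps$ is the curl of the Gaussian Free Field (GFF) mollified at scale $\eps$. For all $\hat\lambda,\nu>0$, the annealed law of $X^\eps$ converges, together with its second moments, to that of a Brownian motion whose coordinates have variance $\sqrt{\nu^4+8\pi\hat\lambda^2}$ at time one. The proof rests on one application of Wick's formula, which shows that the moments of the transport operator, normalized by the Laplacian, converge to those of an arcsine law. The diffusion coefficient is read off from the Stieltjes transform of this law, and the Weierstrass approximation theorem supplies the test functions for the martingale problem.
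\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{The model and motivations}
This article is concerned with a diffusing particle carried by a random incompressible flow in the plane. Its position formally satisfies
\begin{equation}\label{eq:formal}
dX_t=\lambda\nabla^\perp\xi(X_t)dt+\nu dB_t,\qquad X_0=0,
\end{equation}
where $\xi$ is the $2d$ GFF, $\nabla^\perp=(\partial_{x_2},-\partial_{x_1})$, $B$ is an independent standard Brownian motion and $\lambda,\nu>0$. The drift is too rough for \eqref{eq:formal} to make sense, so $\xi$ has to be mollified.

For a fixed mollification and a fixed $\lambda$, the particle is superdiffusive. This was shown by T\'oth and Valk\'o \cite{TV}, who conjectured that the mean square displacement grows like $t\sqrt{\log t}$. Cannizzaro, Haunschmid-Sibitz and Toninelli \cite{CHT} obtained this rate up to $\log\log$ factors by resolvent estimates in Fock space. Chatzigeorgiou, Morfe, Otto and Wang \cite{CMOW} removed these factors by homogenizing one scale after another, an argument that was recast in \cite{MOW} in terms of SDEs in the scale parameter. The bounds of \cite{CMOW} become sharp for small $\lambda$, so for a sharp Fourier cut-off they also identify the limiting second moment in the regime studied below. A quenched superdiffusive invariance principle was proved by Armstrong, Bou-Rabee and Kuusi \cite{ABK}, by means of quantitative homogenization.

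In the weak coupling regime, one mollifies at scale $\eps$ and takes $\lambda$ of order $|\log\eps|^{-1/2}$. Yang and Yang \cite{YY} proved that the particle then converges to a Brownian motion with an explicit, enhanced variance. They follow the method introduced in \cite{CET} for the anisotropic KPZ equation, which has been simplified for the Burgers equation in \cite{CGT} and for the self-repelling Brownian polymer in \cite{CG}. In this method the resolvent equation is truncated in the Wiener chaos decomposition, and a Replacement Lemma compares the resulting operators with Fourier multipliers. One then needs separate arguments for the mean and for the variance of the quadratic variation of the approximating martingales.

Our purpose is to prove the results of \cite{YY} by a direct computation of moments. We use neither Fock space nor a Replacement Lemma, there is no iteration over scales, and no concentration of a quadratic variation has to be proved. Besides textbook analysis and stochastic calculus, the only input is Wick's formula.

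\subsection{Main results and ideas of proofs}
We work under the same hypothesis as \cite{YY}.
\begin{assum}\label{ass}
The mollifier $\rho$ is a real radial Schwartz function on $\R^2$ with integral one, and $\hat\rho$ vanishes outside the unit ball.
\end{assum}
Put $V=\rho*\rho$. Then $\widehat V=\hat\rho^{\,2}$ is smooth, radial, non-negative and supported in the unit ball, and $\widehat V(0)=1$. Let $\xi$ be the GFF with covariance $-2\pi\log|x-y|$, let $\rho_\eps=\eps^{-2}\rho(\cdot/\eps)$ and set $\omega^\eps=\nabla^\perp\rho_\eps*\xi$. In other words, $\omega^\eps$ is the centered Gaussian vector field with
\begin{equation}\label{eq:cov}
\E[\omega^\eps(x)\otimes\omega^\eps(y)]=\int_{\R^2}e^{\imath p\cdot(x-y)}\,\frac{p^\perp\otimes p^\perp}{|p|^2}\,\widehat V(\eps p)\,dp .
\end{equation}
Fix $\hat\lambda,\nu>0$ and a standard planar Brownian motion $B$ independent of $\omega^\eps$. Let $X^\eps$ solve
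\begin{equation}\label{eq:sde}
X^\eps_t=N^\eps_t+\nu B_t,\qquad N^\eps_t=\gamma\int_0^t\omega^\eps(X^\eps_s)ds,\qquad \gamma:=\frac{\hat\lambda}{\sqrt{\log\frac1\eps}}.
\end{equation}
We write $\mathbb P,\E$ for the law and the expectation of the environment, and $\bP,\bE$ for the annealed ones, which also average over $B$. Define
\begin{equation}\label{eq:const}
\kappa:=\frac{\nu^2}{2},\qquad \sigma:=\sqrt{2\pi}\,\hat\lambda,\qquad \bk:=\sqrt{\kappa^2+\sigma^2}.
\end{equation}
The following two theorems are the main results of \cite{YY}.

\begin{theorem}\label{thm:moment}
Let $c(\nu)^2:=4(\bk-\kappa)=4\Big(\sqrt{2\pi\hat\lambda^2+\frac{\nu^4}{4}}-\frac{\nu^2}{2}\Big)$. Then $\bE|N_t^\eps|^2\to c(\nu)^2t$ as $\eps\to0$, for all $t\ge0$.
\end{theorem}

\begin{theorem}\label{thm:ip}
As $\eps\to0$, the law of $X^\eps$ under $\bP$ converges weakly on $C([0,\infty),\R^2)$ to the law of
$$\sqrt{2\bk}\,\widetilde B=\sqrt{\tfrac{c(\nu)^2}{2}+\nu^2}\;\widetilde B,$$
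where $\widetilde B$ is a standard planar Brownian motion.
\end{theorem}

Let us describe the idea, leaving aside the low frequencies. With $b=\gamma\omega^\eps$, the generator of the particle factorizes as
$$\cL=\kappa\Delta+b\cdot\nabla=\Delta(\kappa-\imath\cT),\qquad \cT=-\imath(-\Delta)^{-1}\,b\cdot\nabla,$$
and $\cT$ is symmetric for the Dirichlet form. Given a plane wave $e_\zeta(x)=e^{\imath\zeta\cdot x}$, the function $f=\bk(\kappa-\imath\cT)^{-1}e_\zeta$ formally solves $\cL f=\bk\Delta e_\zeta$. If $f$ is close to $e_\zeta$, then every limit of $X^\eps$ solves the martingale problem for $\bk\Delta$. So we need to understand functions of $\cT$, and we start with its powers.

By Wick's formula, a moment of $\cT$ is a finite sum of averages of products of sines, over independent frequencies drawn from the spectrum of the stream function. Weak coupling means that this spectrum has total mass close to $\sigma^2$, spread over more and more scales. In a sum of such frequencies the largest one therefore dominates. Bounded convergence and a one-line recursion now show that the moments of $\cT$ tend to those of the arcsine law $\alpha$ on $[-\sigma,\sigma]$. Since $\int(\kappa-\imath x)^{-1}\alpha(dx)=1/\bk$, this explains why $f$ should be close to $e_\zeta$. Since $\alpha$ has compact support, we can replace $(\kappa-\imath x)^{-1}$ by a polynomial, and $\kappa-\imath\cT$ never has to be inverted.

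Several ingredients come from earlier work. The representation of an effective diffusivity as the Stieltjes transform of a spectral measure, whose moments are the coefficients of the perturbation series, is due in this context to Avellaneda and Majda \cite{AM}. The pairings that survive in our limit are those of the monotone central limit theorem of Muraki \cite{Mur} (see also Lu \cite{Lu}), and we count them as Saigo \cite{Sai} does. Wick pairings have been evaluated one by one in other weak coupling problems, for instance by Gabriel and Rosati \cite{GR}. Lemmas \ref{lem:stat} and \ref{lem:ito} are versions of classical facts, and the method of perturbed test functions goes back to \cite{PSV}. What is new, as far as we know, is the arcsine limit for this model (Proposition \ref{prop:arcsine}) and the proof of the two theorems that it yields. The argument is qualitative, and it does not address the case of fixed coupling treated in \cite{CHT,CMOW,ABK}.

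\medskip
\textbf{Organization of the paper:}
Section \ref{sec:pre} sets up the environment and proves the two probabilistic lemmas that we need. The arcsine limit is established in Section \ref{sec:coef}. In Section \ref{sec:gen} we prove tightness and construct the test functions. Both theorems are deduced in Section \ref{sec:conv}.

\medskip
\textbf{Notations:}
From now on $\eps$ is small and is mostly dropped from the notation. Unless stated otherwise, limits are taken as $\eps\to0$, so that $\gamma\to0$. The constant implicit in $\lesssim$ depends only on $\rho,\hat\lambda,\nu$ and on the parameters shown as subscripts. For $k,p\in\R^2$ we set $e_k(x)=e^{\imath k\cdot x}$ and $k\times p=k\cdot p^\perp$, where $(x_1,x_2)^\perp=(x_2,-x_1)$. The Fourier transform is $\hat g(p)=\int g(x)e^{-\imath p\cdot x}dx$.

\section{Preliminaries}\label{sec:pre}
In this section we separate the low frequencies of the drift from the others. We then prove that the environment seen from the particle is stationary, and derive It\^o's trick from this.

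\subsection{Decomposition of the drift}
The theorems depend only on the law of $b=\gamma\omega^\eps$. By \eqref{eq:cov} we may therefore assume that
$$b=\beta+\nabla^\perp\psi,$$
where $\beta$ and $\psi$ are the following independent, centered, stationary Gaussian fields. The covariance of the divergence-free field $\beta$ is $\gamma^2$ times the integral \eqref{eq:cov} restricted to $|p|\le1$. In particular,
\begin{equation}\label{eq:beta}
\E|\beta(0)|^2\lesssim\gamma^2 .
\end{equation}
The covariance of the scalar field $\psi$ is
\begin{equation}\label{eq:mu}
\E[\psi(x)\psi(y)]=\int e_p(x)e_{-p}(y)\,\mu(dp),\qquad \mu(dp):=\gamma^2\,\mathbf 1_{\{|p|>1\}}\frac{\widehat V(\eps p)}{|p|^2}\,dp .
\end{equation}

\begin{lemma}\label{lem:mu}
The measure $\mu$ has the following properties.

$(i)$ $\mu(\R^2)\to\sigma^2$.

$(ii)$ Draw $n$ independent samples from $\mu/\mu(\R^2)$, and label them $p_1,\dots,p_n$ in order of increasing length. Then the directions $p_a/|p_a|$ are independent and uniform on the circle. Moreover, $|p_1|$ and the ratios $|p_a|/|p_{a-1}|$, $2\le a\le n$, tend to infinity in probability.

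$(iii)$ $\displaystyle\sup_{k\in\R^2}\int\frac{\mu(dp)}{\gamma^2+|k+p|^2}\lesssim\gamma$.
\end{lemma}
\begin{proof}
Since $\widehat V(p)=1+O(|p|)$, polar coordinates give $\mu(\R^2)=2\pi\gamma^2(\log\frac1\eps+O(1))$, which is $(i)$. In $(ii)$, the claim on the directions holds because $\mu$ is radial. The claim on the lengths holds because, for every $R>1$,
$$\sup_{r>0}\mu\{r\le|p|\le Rr\}\lesssim\gamma^2\log R\to0 .$$
Finally, by the Cauchy-Schwarz inequality, the integral in $(iii)$ is at most a constant times
\[
\gamma^2\Big(\int_{|p|>1}\frac{dp}{|p|^4}\Big)^{\frac12}\Big(\int_{\R^2}\frac{dp}{(\gamma^2+|p|^2)^2}\Big)^{\frac12}=\pi\gamma.\qedhere
\]
\end{proof}

\subsection{The environment process}
The fields $\beta$ and $\psi$ have compactly supported spectral measures, so they are smooth. The supremum of any of their derivatives over a unit square has all moments, so by the Borel-Cantelli lemma each derivative grows at most linearly. We regard $\mathbb P$ as a measure on the set $\Omega$ of smooth pairs $\eta=(\beta,\psi)$ that have this growth and satisfy $\nabla\cdot\beta=0$. It is invariant under the shifts $\tau_x\eta=\eta(x+\cdot)$. For every $\eta\in\Omega$ and every continuous path $B$, the integral equation \eqref{eq:sde} has a unique global solution. Let $\eta_t:=\tau_{X_t}\eta$.

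The next lemma is the classical stationarity of Lagrangian observations in an incompressible flow (see \cite{PS,Zir}), applied with the Brownian path frozen.

\begin{lemma}\label{lem:stat}
For every $t\ge0$, $\eta_t$ has law $\mathbb P$ and is independent of the whole path $B$.
\end{lemma}
\begin{proof}
Fix the path $B$ and write $X_t=Z(\eta)$. The solution started from $x$ is at time $t$ at the point $\Phi(x)=x+Z(\tau_x\eta)$. The map $\Phi-\nu B_t$ is the time-$t$ flow of the divergence-free field $(s,y)\mapsto b(y+\nu B_s)$. By Liouville's theorem, $\Phi$ is thus an area-preserving bijection of $\R^2$. Let $F\ge0$ be measurable on $\Omega$ and let $g$ be a probability density on $\R^2$. Using shift invariance in the first and third equalities, we get
\begin{align*}
\E F(\eta)=\E\int g(y)F(\tau_y\eta)dy&=\E\int g(\Phi(x))F(\tau_{\Phi(x)}\eta)dx\\
&=\int\E\big[g(x+Z(\eta))F(\tau_{Z(\eta)}\eta)\big]dx=\E F(\tau_{Z(\eta)}\eta).
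\end{align*}
Hence the conditional law of $\eta_t$ given $B$ is $\mathbb P$.
\end{proof}

Our test functions will be plane waves with a stationary random amplitude.

\begin{definition}
For $\zeta\in\R^2$, let $\cB_\zeta$ be the space of measurable functions $f:\Omega\times\R^2\to\mathbb C$ such that
\begin{equation}\label{eq:bloch}
f(\eta,x+y)=e_\zeta(y)f(\tau_y\eta,x),
\end{equation}
$f(\eta,\cdot)$ is smooth, and each derivative $\partial^\ell f$, $|\ell|\ge0$, grows at most polynomially in $x$ and has all moments at $x=0$. We usually omit the argument $\eta$, and we set
$$\|f\|_q:=(\E|f(0)|^q)^{1/q},\qquad \langle f,g\rangle:=\E\big[\overline{f(0)}g(0)\big].$$
\end{definition}

The space $\cB_\zeta$ contains $e_\zeta$. It is stable under differentiation and under multiplication by the components of $\beta$ and $\nabla^\perp\psi$. For $\lambda>0$ it is also stable under $(\lambda-\Delta)^{-1}$, which is the convolution with an integrable, exponentially decaying kernel. By \eqref{eq:bloch} and Lemma \ref{lem:stat},
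\begin{equation}\label{eq:norm}
\|f(X_t)\|_{L^q(\bP)}=\|f\|_q,\qquad \|\nabla f(X_t)\|_{L^q(\bP)}=\|\nabla f\|_q,\qquad f\in\cB_\zeta .
\end{equation}
With $\cL=\kappa\Delta+b\cdot\nabla$, It\^o's formula gives
\begin{equation}\label{eq:mart}
M_t(f):=f(X_t)-f(0)-\int_0^t\cL f(X_s)ds=\nu\int_0^t\nabla f(X_s)\cdot dB_s .
\end{equation}
By \eqref{eq:norm}, this is a square-integrable $\bP$-martingale for the filtration generated by $\eta$ and $(B_s)_{s\le t}$.

The following form of It\^o's trick rests on the forward-backward martingale decomposition of Lyons and Zheng \cite{LZ}.

\begin{lemma}\label{lem:ito}
For $\zeta\in\R^2$, $f\in\cB_\zeta$, $q\ge2$ and $t\ge0$,
$$\Big\|\int_0^t\Delta f(X_s)ds\Big\|_{L^q(\bP)}\lesssim_q\sqrt t\,\|\nabla f\|_q .$$
\end{lemma}
\begin{proof}
For $s\in[0,t]$ put $\check X_s=X_{t-s}-X_t$ and $\check B_s=B_{t-s}-B_t$. Let $\check b=b(X_t+\cdot)$, which is the drift of the environment $\eta_t$. By \eqref{eq:sde},
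$$\check X_s=-\int_0^s\check b(\check X_r)dr+\nu\check B_s .$$
By Lemma \ref{lem:stat}, $\check B$ is a Brownian motion independent of $\eta_t$. By uniqueness for this equation, $\check X$ is adapted to the filtration generated by $\eta_t$ and $\check B$. We may thus apply It\^o's formula to $\check f:=f(\eta_t,\cdot)$ along $\check X$. Since $f(X_t+\cdot)=e_\zeta(X_t)\check f$ by \eqref{eq:bloch}, multiplying the result by $e_\zeta(X_t)$ gives
$$f(0)-f(X_t)-\int_0^t(\kappa\Delta f-b\cdot\nabla f)(X_s)ds=e_\zeta(X_t)\check M_t,\qquad \check M_t:=\nu\int_0^t\nabla\check f(\check X_s)\cdot d\check B_s .$$
Adding \eqref{eq:mart}, we obtain
$$-2\kappa\int_0^t\Delta f(X_s)ds=M_t(f)+e_\zeta(X_t)\check M_t .$$
As $|\nabla\check f(\check X_s)|=|\nabla f(X_{t-s})|$, both stochastic integrands have $L^q(\bP)$-norm $\|\nabla f\|_q$ by \eqref{eq:norm}. The Burkholder-Davis-Gundy and Minkowski inequalities finish the proof.
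\end{proof}

\section{The diffusion coefficient}\label{sec:coef}
This section contains the computation that determines $\bk$. Fix $\zeta\neq0$. On $\cB_\zeta$ we define
\begin{equation}\label{eq:T}
\cG:=(\gamma^2-\Delta)^{-1},\qquad \cT f:=-\imath\,\cG(\nabla^\perp\psi\cdot\nabla f).
\end{equation}
The vanishing mass $\gamma^2$ only serves to make the Laplacian invertible.

If $f,g\in\cB_\zeta$, then $\bar fg$ is stationary, so its derivatives have mean zero. We can therefore integrate by parts in $\langle\cdot,\cdot\rangle$. In particular,
$$\langle f,g\rangle_H:=\langle f,(\gamma^2-\Delta)g\rangle=\gamma^2\langle f,g\rangle+\sum_{j=1}^2\langle\partial_jf,\partial_jg\rangle$$
is a Hermitian form, and the associated norm satisfies $\|\nabla f\|_2\le\|f\|_H$. Since $\nabla^\perp\psi$ is real and divergence-free, $\nabla^\perp\psi\cdot\nabla$ is antisymmetric for $\langle\cdot,\cdot\rangle$. Hence
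\begin{equation}\label{eq:sym}
\langle f,\cT g\rangle_H=\langle\cT f,g\rangle_H,\qquad\text{and also}\qquad \langle e_\zeta,g\rangle_H=(\gamma^2+|\zeta|^2)\,\E[g(0)].
\end{equation}

Let $\alpha$ be the arcsine law on $[-\sigma,\sigma]$, that is, the law of $\sigma\cos\theta$ for $\theta$ uniform on $[0,2\pi]$. Its odd moments vanish, and
\begin{equation}\label{eq:alpha}
\int x^{2n}\alpha(dx)=\sigma^{2n}\frac{(2n-1)!!}{2^n\,n!},\qquad
\int\frac{\alpha(dx)}{\kappa-\imath x}=\frac1{2\pi}\int_0^{2\pi}\frac{\kappa\,d\theta}{\kappa^2+\sigma^2\cos^2\theta}=\frac1{\bk}.
\end{equation}
We can now state the key result of the paper.

\begin{proposition}\label{prop:arcsine}
For every polynomial $P$ with complex coefficients,
\begin{align}
&\|P(\cT)e_\zeta\|_H^2\to|\zeta|^2\int|P|^2d\alpha,\label{eq:H}\\
&\Big\|P(\cT)e_\zeta-\Big(\int Pd\alpha\Big)e_\zeta\Big\|_2\to0.\label{eq:L2}
\end{align}
\end{proposition}

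\subsection{Wick's formula}
Recall Wick's formula \cite[Theorem 1.28]{Jan}: if $Y_1,\dots,Y_m$ are centered and jointly Gaussian, then $\E[Y_1\cdots Y_m]$ is the sum, over all partitions of $\{1,\dots,m\}$ into pairs $\{i,j\}$, of the products $\prod\E[Y_iY_j]$.

We encode pairings by words. Let $W_n$ be the set of words $w=w_1\cdots w_{2n}$ in which each of the letters $1,\dots,n$ occurs exactly twice. Every pairing of $\{1,\dots,2n\}$ corresponds to $n!$ words. For $w\in W_n$, $0\le j\le 2n$ and $p_1,\dots,p_n\in\R^2$, put $p_0:=\zeta$ and
$$O_j:=\{0\}\cup\{\text{letters occurring exactly once in }w_1\cdots w_j\},\qquad k_j:=\sum_{a\in O_j}p_a .$$
For example, for $w=1221$ the vectors $k_0,\dots,k_4$ are $\zeta,\ \zeta+p_1,\ \zeta+p_1+p_2,\ \zeta+p_1,\ \zeta$. Finally, let
\begin{equation}\label{eq:F}
F_w(p_1,\dots,p_n):=\prod_{j=1}^{2n}\big(v(k_{j-1})\times v(k_j)\big),\qquad v(k):=\frac{k}{\sqrt{\gamma^2+|k|^2}} .
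\end{equation}
Note that $|F_w|\le1$.

\begin{lemma}\label{lem:wick}
For every $n\ge0$, we have $\E[\cT^{2n+1}e_\zeta(0)]=0$ and
\begin{align}
\E[\cT^{2n}e_\zeta(0)]&=\frac{(-1)^n}{n!}\sum_{w\in W_n}\int F_w\,d\mu^{\otimes n},\label{eq:wick1}\\
\E|\cT^{n}e_\zeta(0)|^2&=\frac{(-1)^n}{n!}\sum_{w\in W_n}\int\frac{\gamma^2+|\zeta|^2}{\gamma^2+|k_n|^2}\,F_w\,d\mu^{\otimes n}.\label{eq:wick2}
\end{align}
\end{lemma}
\begin{proof}
In $\cT^me_\zeta(0)$, write each $\cG$ as a convolution and let all derivatives fall on $\psi$ and $e_\zeta$. This gives a finite sum of integrals, against integrable kernels, of products of $m$ derivatives of $\psi$ and one derivative of $e_\zeta$. We may thus take the expectation inside and apply Wick's formula. The result is zero if $m$ is odd.

Let $m=2n$, and number the factors $\cT$ in the order in which they act. Formula \eqref{eq:mu} can be differentiated under the integral, because $\mu$ has compact support. It shows that the contribution of a pairing is computed as follows: in the $a$-th pair, replace the first copy of $\psi$ by $e_{p_a}$ and the second by $e_{-p_a}$, and then integrate against $\mu^{\otimes n}$. When $\psi$ is replaced by $e_p$, the operator $\cT$ acts on plane waves by
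$$e_k\longmapsto-\imath\,\cG(\nabla^\perp e_p\cdot\nabla e_k)=\imath\,\frac{k\times(k+p)}{\gamma^2+|k+p|^2}\,e_{k+p}.$$
For the word $w$, the successive frequencies are therefore $k_0,\dots,k_{2n}$. Since $k_0=k_{2n}$, the resulting coefficient is
$$\prod_{j=1}^{2n}\imath\,\frac{k_{j-1}\times k_j}{\gamma^2+|k_j|^2}=(-1)^nF_w .$$
This proves \eqref{eq:wick1}. Next, by \eqref{eq:sym},
$$\E|\cT^ne_\zeta(0)|^2=\langle\cT^ne_\zeta,\cG\cT^ne_\zeta\rangle_H=(\gamma^2+|\zeta|^2)\,\E[\cT^n\cG\cT^ne_\zeta(0)].$$
The same computation applies to the right-hand side. The additional $\cG$ produces the factor $(\gamma^2+|k_n|^2)^{-1}$, which gives \eqref{eq:wick2}.
\end{proof}

\subsection{The arcsine limit}
We now let $\eps\to0$ in these two formulas.

\begin{proof}[Proof of Proposition \ref{prop:arcsine}]
It suffices to show that, for every $n\ge0$,
\begin{equation}\label{eq:goal}
\E[\cT^ne_\zeta(0)]\to\int x^n\alpha(dx)\qquad\text{and}\qquad \E|\cT^ne_\zeta(0)|^2-\big|\E[\cT^ne_\zeta(0)]\big|^2\to0 .
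\end{equation}
Indeed, \eqref{eq:L2} then follows by linearity. So does \eqref{eq:H}, because \eqref{eq:sym} gives
$$\|P(\cT)e_\zeta\|_H^2=(\gamma^2+|\zeta|^2)\,\E[(\bar PP)(\cT)e_\zeta(0)],$$
where $\bar P$ is the polynomial with the conjugate coefficients.

\smallskip
\emph{Step 1: the largest frequency dominates.} For the first limit in \eqref{eq:goal}, only even powers need to be considered. The function $\sum_wF_w$ is symmetric in $p_1,\dots,p_n$, so \eqref{eq:wick1} can be written as
$$\E[\cT^{2n}e_\zeta(0)]=\frac{(-\mu(\R^2))^n}{n!}\sum_{w\in W_n}\mathsf E\,F_w(p_1,\dots,p_n),$$
where $\mathsf E$ averages over the ordered sample of Lemma \ref{lem:mu}$(ii)$. Let $u_a=p_a/|p_a|$ for $0\le a\le n$. If $a=\max O_j$, that lemma gives $k_j/|p_a|-u_a\to0$ and $\gamma/|p_a|\to0$ in probability. Hence $v(k_j)-u_{\max O_j}\to0$ in probability. By bounded convergence and Lemma \ref{lem:mu}$(i)$,
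\begin{equation}\label{eq:S}
\E[\cT^{2n}e_\zeta(0)]\to\frac{(-\sigma^2)^n}{n!}S_n,\qquad S_n:=\sum_{w\in W_n}\mathsf E\prod_{j=1}^{2n}\big(u_{\max O_{j-1}}\times u_{\max O_j}\big).
\end{equation}
Here $u_1,\dots,u_n$ are independent and uniform on the circle, so $S_n$ does not depend on $\eps$.

\smallskip
\emph{Step 2: removing the largest letter.} Let $n\ge1$, and let $l$ be the position of the first occurrence of the letter $n$ in $w$. If $w_{l+1}\ne n$, then the factor $j=l+1$ in \eqref{eq:S} is $u_n\times u_n=0$. If $w_{l+1}=n$, then $O_{l-1}=O_{l+1}$; call its maximum $a$, so that $a<n$. The vector $u_n$ appears only in the factors $j=l$ and $j=l+1$. Their product is $-(u_a\times u_n)^2$, whose average over $u_n$ is $-\frac12$. The remaining factors are those of the word obtained by deleting $nn$ from $w$. Each word of $W_{n-1}$ arises in this way from exactly $2n-1$ words. Therefore
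$$S_n=-\frac{2n-1}{2}\,S_{n-1},\qquad S_0=1,$$
and $S_n=(-\frac12)^n(2n-1)!!$. Comparing \eqref{eq:S} with \eqref{eq:alpha}, we obtain the first limit in \eqref{eq:goal}.

\smallskip
\emph{Step 3: the variance.} Split the sum \eqref{eq:wick2} according to whether $O_n=\{0\}$ or not. In the first case the two halves of $w$ have no common letter, so $n=2m$ is even and $k_n=\zeta$. Such a word is determined by a choice of $m$ letters for its first half and by two words of $W_m$, and its integral factorizes accordingly. As $\binom{n}{m}/n!=1/(m!)^2$, formula \eqref{eq:wick1} shows that these words contribute exactly $|\E[\cT^ne_\zeta(0)]|^2$. For odd $n$ there are no such words, and this quantity is zero as well.

In the second case $O_n$ contains a letter $a\ge1$, so $k_n=k+p_a$ with $k$ not depending on $p_a$. We bound $|F_w|$ by $1$ and integrate over $p_a$ first. By Lemma \ref{lem:mu}$(iii)$ and $(i)$, the contribution of such a word is $\lesssim_{n,\zeta}\gamma$ in absolute value. This proves the second limit in \eqref{eq:goal}.
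\end{proof}

\section{Tightness and the generator equation}\label{sec:gen}
This section provides the two ingredients of the proof of Theorem \ref{thm:ip}. The first one is tightness, which follows from It\^o's trick as in \cite{YY}.

\begin{proposition}\label{prop:tight}
For $0\le s\le t$, we have $\bE|X^\eps_t-X^\eps_s|^4\lesssim(t-s)^2+(t-s)^4$. In particular, the laws of $X^\eps$ are tight on $C([0,\infty),\R^2)$.
\end{proposition}
\begin{proof}
The process $X_{s+\cdot}-X_s$ solves \eqref{eq:sde} with environment $\eta_s$ and noise $B_{s+\cdot}-B_s$. By Lemma \ref{lem:stat} it has the same law as $X$, so we may take $s=0$. The field $\phi:=(1-\Delta)^{-1}b$ has components in $\cB_0$, and \eqref{eq:cov} gives
$$\|\phi\|_2^2+\|\nabla\phi\|_2^2=\gamma^2\int_{\R^2}\frac{\widehat V(\eps p)}{1+|p|^2}dp\lesssim1 .$$
Since $\phi$ is Gaussian, also $\|\phi\|_4+\|\nabla\phi\|_4\lesssim1$. Now $N_t=\int_0^t(\phi-\Delta\phi)(X_r)dr$, so \eqref{eq:norm} and Lemma \ref{lem:ito} yield $\|N_t\|_{L^4(\bP)}\lesssim t+\sqrt t$. The same bound holds for $\nu B_t$, and Kolmogorov's criterion gives tightness.
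\end{proof}

The second ingredient is an approximate solution of $\cL f=\bk\Delta e_\zeta$ that is close to $e_\zeta$.

\begin{proposition}\label{prop:test}
Let $\zeta\ne0$ and $\delta>0$. There exist $f,h,g\in\cB_\zeta$, depending on $\eps$, such that
\begin{equation}\label{eq:gen}
\cL f=-\bk|\zeta|^2e_\zeta+\Delta h+g
\end{equation}
and
$$\limsup_{\eps\to0}\|f-e_\zeta\|_2\le\frac\delta\kappa,\qquad \limsup_{\eps\to0}\|\nabla h\|_2\le\delta|\zeta|,\qquad \lim_{\eps\to0}\|g\|_2=0 .$$
\end{proposition}
\begin{proof}
Apply the Weierstrass approximation theorem to the function $\bk/(\kappa-\imath x)$ on $[-\sigma,\sigma]$. It gives a polynomial $P$, independent of $\eps$, such that
$$Q(x):=(\kappa-\imath x)P(x)-\bk\qquad\text{satisfies}\qquad |Q|\le\delta\ \text{ on }[-\sigma,\sigma].$$
Set
$$f:=P(\cT)e_\zeta,\qquad h:=Q(\cT)e_\zeta,\qquad g:=\imath\gamma^2\cT f+\beta\cdot\nabla f .$$
By \eqref{eq:T}, $\nabla^\perp\psi\cdot\nabla f=\imath(\gamma^2-\Delta)\cT f$. Therefore
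$$\cL f=\Delta(\kappa f-\imath\cT f)+g=\Delta(\bk e_\zeta+h)+g,$$
which is \eqref{eq:gen}.

On $[-\sigma,\sigma]$ we have $|P(x)-\bk/(\kappa-\imath x)|\le\delta/\kappa$, so \eqref{eq:alpha} gives $|\int Pd\alpha-1|\le\delta/\kappa$. The bound on $f-e_\zeta$ thus follows from \eqref{eq:L2}. The bound on $\nabla h$ follows from \eqref{eq:H} applied to $Q$. Finally, $\|\cT f\|_2$ and $\|\nabla f\|_2$ stay bounded, by \eqref{eq:L2} and \eqref{eq:H} respectively. Since $f$ depends only on $\psi$, it is independent of $\beta$, and \eqref{eq:beta} gives
\[
\|g\|_2\le\gamma^2\|\cT f\|_2+\|\beta\|_2\|\nabla f\|_2\to0.\qedhere
\]
\end{proof}

\begin{remark}
Perturbation theory in $\hat\lambda$ corresponds to taking for $P$ a Taylor polynomial of $\bk/(\kappa-\imath x)$. These polynomials converge uniformly on $[-\sigma,\sigma]$ only if $\sigma<\kappa$. It is the free choice of $P$ that allows us to treat all $\hat\lambda,\nu>0$.
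\end{remark}

\section{Convergence}\label{sec:conv}
We first identify the limit of $X^\eps$, and then deduce the limit of the second moment of the drift.

\subsection{The proof of Theorem \ref{thm:ip}}
By Proposition \ref{prop:tight}, it is enough to determine the law of an arbitrary subsequential limit $\bar X$ of $X^\eps$. Fix $\zeta\ne0$. For $t\ge0$, consider the bounded continuous functional on $C([0,\infty),\R^2)$ given by
$$Y_t(\mathrm x):=e_\zeta(\mathrm x_t)-1+\bk|\zeta|^2\int_0^te_\zeta(\mathrm x_r)dr .$$
Let $\delta>0$ and take $f,h,g$ from Proposition \ref{prop:test}. By \eqref{eq:mart} and \eqref{eq:gen},
$$Y_t(X^\eps)-M_t(f)=(e_\zeta-f)(X^\eps_t)-(e_\zeta-f)(0)+\int_0^t(\Delta h+g)(X^\eps_r)dr .$$
Hence \eqref{eq:norm} and Lemma \ref{lem:ito} imply
\begin{equation}\label{eq:approx}
\limsup_{\eps\to0}\|Y_t(X^\eps)-M_t(f)\|_{L^2(\bP)}\lesssim\limsup_{\eps\to0}\big(\|f-e_\zeta\|_2+\sqrt t\,\|\nabla h\|_2+t\|g\|_2\big)\lesssim_{t,\zeta}\delta .
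\end{equation}

Let $s\le t$, and let $\Psi$ be a bounded continuous functional of the path up to time $s$. As $M(f)$ is a martingale, $\bE[(M_t(f)-M_s(f))\Psi(X^\eps)]=0$. We use \eqref{eq:approx} at the times $s$ and $t$, pass to the limit along the subsequence, and then let $\delta\to0$. Still writing $\bE$ for the expectation under the limit law, we get
$$\bE\big[(Y_t(\bar X)-Y_s(\bar X))\Psi(\bar X)\big]=0 .$$
Apply this with $\Psi(\mathrm x)$ replaced by $e_{-\zeta}(\mathrm x_s)\Psi(\mathrm x)$. It shows that the continuous function $y(t):=\bE[e_\zeta(\bar X_t-\bar X_s)\Psi(\bar X)]$ satisfies $y(t)=y(s)-\bk|\zeta|^2\int_s^ty(r)dr$ for $t\ge s$. Therefore
$$\bE\big[e^{\imath\zeta\cdot(\bar X_t-\bar X_s)}\Psi(\bar X)\big]=e^{-\bk|\zeta|^2(t-s)}\,\bE[\Psi(\bar X)] .$$
Since $\zeta$ and $\Psi$ are arbitrary, $\bar X_t-\bar X_s$ is independent of $(\bar X_r)_{r\le s}$ and is a centered Gaussian vector with covariance $2\bk(t-s)\,\mathrm{Id}$. As $\bar X$ is continuous and starts from $0$, it has the law of $\sqrt{2\bk}\,\widetilde B$. \qed

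\subsection{The proof of Theorem \ref{thm:moment}}
By Proposition \ref{prop:tight}, the variables $|X_t^\eps|^2$ are uniformly integrable. Theorem \ref{thm:ip} thus gives $\bE|X^\eps_t|^2\to4\bk t$. For each $s$, the vector $b(X^\eps_s)$ is a function of $\eta_s$, so by Lemma \ref{lem:stat} it is independent of $B_t$. It follows that $\bE[N^\eps_t\cdot B_t]=0$, and
\[
\bE|N_t^\eps|^2=\bE|X_t^\eps|^2-2\nu^2t\to4(\bk-\kappa)t=c(\nu)^2t .
\]
This completes the proof. \qed

\end{document}
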